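\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Model-Independent Arbitrage is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether given option prices admit \emph{model-independent arbitrage}. This holds already for one risky asset and two periods, in a market consisting of two call price curves, given as quadratic splines, and finitely many forward-start calls, all data being rational. We also identify the ranges of arbitrage-free prices of further forward-start portfolios: they are exactly the compact convex sets cut out by a computably enumerable family of half-spaces. In particular, \emph{super-replication prices} cannot even be approximated. Finally, there is an arbitrage-free market without a computable calibrated model, and the validity of martingale inequalities is undecidable as well.
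\end{abstract}

\maketitle

\section{Introduction}

We study a market which quotes options on a single risky asset $S$, no model for $S$ being given. Acciaio, Beiglb\"ock, Penkner and Schachermayer \cite{ABPS16} organised the theory of such markets around two questions:
\begin{itemize}
\item[(Q1)] Are the quoted prices free of arbitrage?
\item[(Q2)] At which prices can a further option be traded without creating arbitrage?
\end{itemize}
They answered both by duality. Under a growth condition, absence of arbitrage is equivalent to the existence of a calibrated martingale measure, and the extreme arbitrage-free prices are the extreme expectations under such measures. Results of this kind are now available in many settings; see \cite{BoNu15,BeNuTo17,BaKuNe20} and, for American options, \cite{AcBeKoPa}.

Duality exchanges one existence statement for another, and it remains to find out which alternative holds for the quotes at hand. For vanilla options this is easy. By Strassen's theorem \cite{St65} it is enough to compare call prices across maturities, and Carr and Madan \cite{CaMa05}, Buehler \cite{Bu06}, Cousot \cite{Co07} and Davis and Hobson \cite{DaHo07} give explicit conditions. The natural next case is that of forward-start options, which depend on the joint law of the asset at two dates. Here martingale optimal transport \cite{BeHePe13} has led to explicit price bounds for particular payoffs \cite{HoNe12,HoKl15,BeJu16} and to linear programming schemes \cite{BaJaLiRo17,GuOb19}, but not to a counterpart of the vanilla conditions.

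We show that no algorithmically verifiable counterpart exists. Two vanilla smiles together with finitely many forward-start quotes can encode an arbitrary computation. This settles the algorithmic form of (Q1), and it yields a complete description of the possible answers to (Q2).

It is known that static arbitrage problems with many assets are NP-hard \cite{BePo02}; we are not aware of an earlier undecidability result in model-independent finance. Our statements are modelled on results from other fields: the theorem of Hatami and Norine \cite{HaNo11} on inequalities between graph densities, the description of the entropies of shifts of finite type by Hochman and Meyerovitch \cite{HoMe10}, and the non-recursive tilings of Myers \cite{My74}. Two ingredients of the proofs are classical. One is the solution of Hilbert's tenth problem \cite{Ma93}. The other is the evaluation of polynomials by linear recursions on words, familiar from rational series and probabilistic automata \cite{SaSo78,BlCa03}. The main new step is the realisation of such recursions by two-period martingales with prescribed option prices. It may be compared with the theorem of De Loera and Onn \cite{DeOn06} that every finite linear program is a three-index transportation problem.

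\subsection*{Undecidability of Arbitrage}
There are three dates $0,1,2$, and the interest rate is zero. We write $(x,y)\in\R_+^2$ for the values of $(S_1,S_2)$ and put $\N=\{0,1,\dots\}$. A probability measure on $\R_+$ is \emph{elementary} if it is a finite mixture, with rational weights, of point masses at rational points and uniform distributions on intervals with rational endpoints. Its call price curve is then a quadratic spline with rational coefficients.

\begin{definition}[Market]
A \emph{market} consists of two elementary measures $\mu,\nu$ with the same mean $S_0$ and finitely many pairs of rational numbers $(k_j,p_j)$, $k_j>0$. The following options can be bought and sold:
\begin{itemize}
\item the calls $(x-K)^+$ and $(y-K)^+$, $K\ge0$, at their expectations under $\mu$ and $\nu$;
\item the forward-start calls $(y-k_jx)^+$ at the prices $p_j$.
\end{itemize}
A \emph{model} for the market is a probability $\pi$ on $\R_+^2$ which has marginals $\mu,\nu$, satisfies the martingale condition $\E_\pi[y\,|\,x]=x$, and has $\int(y-k_jx)^+\,d\pi=p_j$ for all $j$.
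\end{definition}

A market is thus specified by finitely many rational numbers. The notion of arbitrage is that of \cite{DaHo07,ABPS16}.

\begin{definition}[Arbitrage]
A \emph{semi-static strategy} is a function
\begin{equation}\label{eq:strategy}
f(x,y)=\sum_{n=1}^N a_n\varphi_n(x,y)+\Delta_0\,(x-S_0)+\Delta_1(x)(y-x),
\end{equation}
where each $\varphi_n$ is a traded payoff minus its price, $a_n,\Delta_0\in\R$, and $\Delta_1$ is Borel. It is a \emph{model-independent arbitrage} if $f>0$ on all of $\R_+^2$.
\end{definition}

\begin{theorem}[Undecidability]\label{thm:undec}
From a Turing machine one can compute a market which admits model-independent arbitrage if and only if the machine halts. Hence no algorithm decides whether a market is free of arbitrage.
\end{theorem}

For instance, one can in principle write down a market which is free of arbitrage if and only if the axioms of set theory are consistent.

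\subsection*{The Range of Arbitrage-Free Prices}
A \emph{forward-start portfolio} is a finite rational linear combination of payoffs $(y-kx)^+$ with rational $k>0$. The \emph{price range} of such portfolios $\Psi_1,\dots,\Psi_n$ is the set of vectors of prices at which they can be added to the market without creating arbitrage. We call a convex set in $\R^n$ \emph{effectively closed} if it is the intersection of a computably enumerable family of half-spaces $\{\xi: q_0+q\cdot\xi\ge0\}$ with $(q_0,q)\in\Z^{n+1}$.

\begin{theorem}[Price ranges]\label{thm:range}
A set $\K\subseteq\R^n$ is the price range of $n$ forward-start portfolios in some market if and only if it is compact, convex and effectively closed. The market and the portfolios can be computed from an enumeration of the half-spaces and a bound on $\K$.
\end{theorem}

Thus price ranges obey no restrictions beyond the evident ones. We denote the super-replication price of $\Phi$ by
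\[
p^R(\Phi):=\inf\{q:\ q+f\ge\Phi\text{ on $\R_+^2$ for some semi-static strategy }f\}.
\]

\begin{corollary}[Super-Replication]\label{cor:price}
There are an arbitrage-free market and a forward-start portfolio $\Phi$ for which $p^R(\Phi)$ is not a computable number. Moreover, no algorithm computes $p^R(\Phi)$ from an arbitrage-free market and a forward-start portfolio $\Phi$ with an error smaller than $1/2$.
\end{corollary}

The Fundamental Theorem of Asset Pricing provides a model for every arbitrage-free market. One might hope that, knowing this, one can always find such a model. This is not so.

\begin{theorem}[Non-computable models]\label{thm:nomodel}
There is an arbitrage-free market with the following property. For each of its models $\pi$, no algorithm computes $\int(y-kx)^+\,d\pi$ to arbitrary precision for all rational $k>0$.
\end{theorem}

In other words, the finitely many forward-start quotes of this market can be interpolated without arbitrage, but not by any computable curve.

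These results concern exact calibration. The markets are built for the purpose: their marginals have gaps, and some butterfly spreads cost nothing. We do not claim that calibration up to a prescribed tolerance is impossible.

\subsection*{Connection with Martingale Inequalities}
It was observed in \cite{ABPS16}, and established in general form by Beiglb\"ock and Nutz \cite{BeNu14}, that martingale inequalities are consequences of path-wise hedging inequalities. This principle cannot be turned into a decision procedure either. Here no marginals are prescribed, and the horizon is unbounded instead. Throughout the paper, \emph{piecewise affine} functions are continuous and have finitely many pieces, described by rational data.

\begin{theorem}[Martingale inequalities]\label{thm:ineq}
No algorithm decides, given piecewise affine functions $\varphi:[0,1]^2\to\R$ and $f:[0,1]\to\R$, whether
\begin{equation}\label{eq:ineq}
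\E\Big[\sum_{t=1}^T\varphi(S_{t-1},S_t)\Big]\le\E[f(S_0)]
\end{equation}
holds for all $T$ and all $[0,1]$-valued martingales $(S_t)_{t=0}^T$.
\end{theorem}

\subsection*{Organization of the paper}
In Section~\ref{sec:real} we show that markets can represent a class of self-similar linear programs. Sections~\ref{sec:undec} and~\ref{sec:range} derive Theorems~\ref{thm:undec} and~\ref{thm:range}. Section~\ref{sec:ram} contains the proof of Theorem~\ref{thm:nomodel} and consequences for martingale transport. Theorem~\ref{thm:ineq} is proved in Section~\ref{sec:ineq}.

\section{Markets as Linear Programs}\label{sec:real}

Let $\B$ be the set of measurable functions $u:[0,1]\to[-1,1]$, identified up to null sets. For integers $0\le a<B$ we put
\[
(T_{a,B}u)(t):=u(Bt-a)\quad\text{for }t\in[\tfrac aB,\tfrac{a+1}B],\qquad (T_{a,B}u)(t):=0\quad\text{otherwise.}
\]
We call $u$ \emph{balanced} if $\int_0^1u(s)\,ds=\int_0^1s\,u(s)\,ds=0$. This property is preserved by $T_{a,B}$. We fix the balanced function $\sigma$ which equals $-1$ on $(\frac14,\frac34)$ and $+1$ elsewhere.

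\begin{definition}[Program]
A \emph{program} consists of an integer $B\ge2$, unknowns $u_1,\dots,u_N\in\B$, and finitely many equations, each of one of the forms
\[
u_i=\sigma,\qquad \sum_i\alpha_iu_i=0\quad(\alpha_i\in\mathbb Q),\qquad u_j=T_{a,B}u_i .
\]
A solution is \emph{balanced} if all its components are.
\end{definition}

\begin{proposition}\label{prop:real}
From a program one can compute a market such that every model $\pi$ determines a solution $u^\pi$ of the program, with the following properties.
\begin{enumerate}[(i)]
\item Every balanced solution equals $u^\pi$ for some model $\pi$.
\item From $i$ and a piecewise affine $\psi:[0,1]\to\R$ one can compute a forward-start portfolio $\Psi$ such that
$\int\Psi\,d\pi=\int_0^1\psi\,(1+u_i^\pi)\,ds$ for all models $\pi$.
\end{enumerate}
\end{proposition}

The idea is as follows. The law of $S_2$ prescribes the total mass arriving at each point, and this is a linear equation. The martingale condition ties together the masses leaving a point in three directions, and this allows us to copy an unknown. The forward-start quotes confine the model to the intended line segments. There is one difficulty: these quotes single out only rays through the origin, whereas $T_{a,B}$ requires segments parallel to the diagonal. The latter will be enforced by a variance identity.

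We repeatedly use that, for a piecewise affine $\gamma$ with compact support in $(0,\infty)$, the payoff $x\,\gamma(y/x)$ is a forward-start portfolio whose strikes are the kinks of $\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Put $(B_1,B_2,B_3):=(1,B,2B-1)$ and $\rho:=2B$. For each equation $u_j=T_{a,B}u_i$ we introduce three new unknowns $w_1,w_2,w_3$. We replace the equation by $w_1=u_i$, $w_2=u_j$ and the \emph{triple}
\begin{equation}\label{eq:triple}
w_h=T_{a_h,B_h}w_1,\quad h=1,2,3,\qquad\text{where }(a_1,a_2,a_3):=(0,a,2a).
\end{equation}
This affects neither the solutions nor their being balanced. All other equations are called \emph{linear}. They read $\sum_i\alpha_iu_i=\alpha_0\sigma$ with $|\alpha_0|\le\sum_i|\alpha_i|$. Each unknown occurs in at most one triple. Adding copies if necessary, we may assume that it occurs in at least one equation.

We work with finite measures of a common total mass $M$, and divide by $M$ at the end.

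\medskip
Step 1. Nodes.\\
A \emph{node} $e$ consists of three strictly increasing affine maps $y_1,y_2,y_3:[0,1]\to(0,\infty)$ with disjoint images, non-zero numbers $c_1,c_2,c_3$ satisfying
\[
\sum_hc_h=0,\qquad\sum_hc_hy_h\equiv0,
\]
and a number $\theta\ge0$. Set $b_h:=|c_h|+\theta$ for the largest of the three maps and $b_h:=|c_h|$ for the other two. Put $x:=\sum_hb_hy_h/\sum_hb_h$ and call $I_e:=x([0,1])$ the \emph{source} of the node. For $v\in\B$ let
\[
\pi_e[v]:=\sum_{h=1}^3\int_0^1\big(b_h+c_hv(s)\big)\,\delta_{(x(s),y_h(s))}\,ds .
\]
These measures are carried by three segments, and we have the following converse.
\begin{itemize}
\item[(N)] The positive measures which are carried by these segments, have the same first marginal as $\pi_e[0]$, and satisfy the martingale condition, are exactly the $\pi_e[v]$, $v\in\B$.
\end{itemize}
Indeed, for fixed $s$ the total mass and the mean determine the three weights up to a multiple of $c$. The coefficients $c_h$ of the two smaller maps have opposite signs, so $b+vc\ge0$ if and only if $|v|\le1$.

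\medskip
Step 2. The network.\\
Let $\delta>0$ be a small rational number, to be fixed in Step~3. The \emph{site} with \emph{base point} $z>0$ is the interval $J(z):=[z,z(1+\delta)]$. We parametrise it by $t\mapsto z(1+\delta t)$, $t\in[0,1]$, and densities on a site always refer to $t$. Each linear equation, each triple and each unknown receives a parameter $\zeta>0$ of its own.

(a) \emph{Rows} are sites which carry a linear form in the unknowns. A linear equation has one row $J(\zeta)$, carrying its left-hand side. For a triple put $c:=(1,-2,1)$. It has six rows, namely
\[
R_h:=J(B_h\zeta)\ \text{ carrying }-B_hc_hw_h,\qquad
R'_h:=J(\rho B_h\zeta)\ \text{ carrying }\rho^{-1}B_hc_hw_h .
\]

(b) Each triple has two \emph{shift nodes} $e,e'$, called \emph{twins}. The node $e$ is given by
\[
y_h(s):=\zeta\big(B_h+\delta(a_h+s)\big),\qquad c=(1,-2,1),
\]
and some $\theta$. The node $e'$ is given by $\rho y_h$, $-c/\rho$ and $\theta/\rho$. The segments of both nodes are parallel to the diagonal. The point $y_h(s)$ lies in $R_h$ and has parameter $(a_h+s)/B_h$. Hence the second marginals of $\pi_e[v]-\pi_e[0]$ on $R_h$ and of $\pi_{e'}[v]-\pi_{e'}[0]$ on $R'_h$ have densities
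\begin{equation}\label{eq:shift}
B_hc_h\,T_{a_h,B_h}v\qquad\text{and}\qquad-\rho^{-1}B_hc_h\,T_{a_h,B_h}v .
\end{equation}

(c) Each unknown has a \emph{chain}. Let $J(r_1),\dots,J(r_L)$ be the rows in which it occurs, with coefficients $\alpha_1,\dots,\alpha_L\ne0$. Put $g_0:=2\sum_l|\alpha_l|$ and $z_0:=\zeta$, and define
\[
g_l:=g_{l-1}-\alpha_l>0,\qquad g_lz_l:=g_{l-1}z_{l-1}-\alpha_lr_l,\qquad l=1,\dots,L.
\]
We add the sites $J(z_0),\dots,J(z_L)$. The $l$-th \emph{chain node} consists of the parametrisations of $J(z_{l-1})$, $J(r_l)$, $J(z_l)$, the coefficients $(-g_{l-1},\alpha_l,g_l)$, and some $\theta$. Its segments lie on rays through the origin. The two end sites $J(z_0)$ and $J(z_L)$ are called \emph{open}.

(d) The open sites are filled up from a single point. For $u\in\B^N$ let $\eta[u]$ be the measure which has, for the chain of each $u_i$, the density $g_0(1+u_i)$ on $J(z_0)$ and the density $g_L(1-u_i)$ on $J(z_L)$. Let $x_*$ be the barycenter of $\eta[0]$ and put $\pi_*[u]:=\delta_{x_*}\otimes\eta[u]$. We count $\{x_*\}$ among the sources.

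\medskip
Step 3. General position.\\
The base points of the sites are linear forms in the parameters $\zeta$, and these forms are pairwise different. This is clear except for two points $z_l,z_{l'}$, $l<l'$, of one chain. Their equality would give $\sum\alpha_j=0$ and $\sum\alpha_jr_j=0$, summed over $l<j\le l'$. The second identity excludes rows of linear equations, since each of these has its own parameter. So the sums extend over one or both of the rows $R_h,R_h'$ of a single triple, and then the first identity fails. We can therefore fix rational parameters for which all base points are distinct. They are positive if the parameters of the unknowns are large compared with the others.

As $\delta\to0$, each source shrinks to a point, which we call its base point. A \emph{box} is the product of a source and a site. Its \emph{slope} is the base point of the site divided by that of the source. A box is \emph{used} if it contains a segment of a node, or is the product of $\{x_*\}$ and an open site.

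The base point of $I_e$ is strictly increasing in $\theta$. We choose rational values of $\theta$ one node after the other, twins together. Avoiding finitely many values each time, we achieve that two different boxes have the same slope only if their sources belong to twins $e,e'$. In that case the base points of their sites differ by the factor $\rho$. Consequently a used box shares its slope with no other box, except that $I_e\times R_h$ and $I_{e'}\times R_h'$ have the same slope. Also, the sources have distinct base points.

For a slope $k$, let $E_k$ be the smallest closed interval containing $k$ and all values of $y/x$ on the boxes of slope $k$. We fix $\delta$ so small that the sites are pairwise disjoint, the sources are pairwise disjoint, and the intervals $E_k$ are pairwise disjoint.

\medskip
Step 4. The market.\\
Put $\pi^0:=\pi_*[0]+\sum_e\pi_e[0]$. Let $\mu$ be its first marginal. Let $\nu$ be its second marginal, with the density $\alpha_0\sigma$ added on the row of each linear equation. On such a row the second marginal of $\pi^0$ has density at least $\sum_i|\alpha_i|$, so $\nu\ge0$. Since $\sigma$ is balanced, $\mu$ and $\nu$ have the same mass $M$ and the same mean.

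We quote forward-start calls for the following strikes: two rational points in each component of $(0,\infty)\setminus\bigcup_kE_k$, and the slopes of the used boxes of the chain nodes. Their prices are the integrals with respect to $\pi^0$. All these data are rational and can be computed from the program.

Let $\gamma$ be affine on each $E_k$, except for a possible kink at $k$ if $k$ is a quoted strike. Then $\gamma$ extends to a compactly supported function with kinks only at quoted strikes. Every model $\pi$ is carried by the boxes, and therefore
\begin{equation}\label{eq:quotes}
\int x\,\gamma(y/x)\,d\pi=\int x\,\gamma(y/x)\,d\pi^0 .
\end{equation}

\medskip
Step 5. Models give solutions.\\
Let $\pi$ be a model. We apply \eqref{eq:quotes} to functions $\gamma$ which vanish on all intervals but one. Taking $\gamma=1$ on $E_k$, we see that $\pi$ does not charge unused boxes. Taking $\gamma(r)=|r-k|$ on $E_k$, we see that on the used boxes of a chain node $\pi$ is carried by the segments of that node.

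By (N), the restriction of $\pi$ to the source of the $l$-th node $e$ of a chain equals $\pi_e[v_l]$ for some $v_l\in\B$. For $0<l<L$, the site $J(z_l)$ is charged by the nodes $l$ and $l+1$ only. Since $\nu$ agrees there with the second marginal of $\pi^0$, we get $g_lv_l-g_lv_{l+1}=0$. So all nodes of the chain of $u_i$ carry the same function, which we call $u_i^\pi$. The same comparison on the rows of the linear equations shows that $u^\pi$ satisfies these equations. On the open sites it shows that $\pi$ equals $\pi_*[u^\pi]$ on $\{x_*\}\times\R_+$.

Now consider a triple with twins $e,e'$, and let $w_h$ be the corresponding components of $u^\pi$. Write $\pi|_e$ and $\pi|_{e'}$ for the restrictions of $\pi$ to the two sources. The row $R_h$ is charged only by $\pi|_e$ and by one node in the chain of $w_h$, and likewise for $R_h'$. Hence the second marginals of $\pi|_e-\pi_e[0]$ on $R_h$ and of $\pi|_{e'}-\pi_{e'}[0]$ on $R'_h$ have densities
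\begin{equation}\label{eq:rows}
B_hc_hw_h\qquad\text{and}\qquad-\rho^{-1}B_hc_hw_h .
\end{equation}
Put $D(x,y):=(x,y)/\rho$ and
\[
\bar\pi:=\pi|_e+\rho\,D_\#(\pi|_{e'}),\qquad
\bar\pi^0:=\pi_e[0]+\rho\,D_\#\pi_{e'}[0]=2\pi_e[0].
\]
Both measures satisfy the martingale condition, and by \eqref{eq:rows} they have the same marginals. Let $d_h$ be the constant value of $y_h(s)-x(s)$. Using the martingale condition we obtain
\begin{equation}\label{eq:variance}
\sum_h\int_{I_e\times R_h}(y-x-d_h)^2\,d\bar\pi
=\int(y^2-x^2)\,d\bar\pi+\sum_hd_h^2\,\bar\pi(I_e\times R_h)-2\sum_hd_h\int_{I_e\times R_h}(y-x)\,d\bar\pi .
\end{equation}
The first two terms on the right depend only on the marginals. The last integral equals the integral of $y-x$ with respect to $\pi$ over $(I_e\times R_h)\cup(I_{e'}\times R'_h)$. It is therefore fixed by \eqref{eq:quotes}, applied with $\gamma(r)=r-1$ on the interval of these two boxes. So \eqref{eq:variance} has the same value for $\bar\pi$ as for $\bar\pi^0$, and this value is $0$.

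Thus $\pi|_e$ and $\pi|_{e'}$ are carried by the segments of their nodes. By (N) we have $\pi|_e=\pi_e[v]$ for some $v\in\B$. Comparing \eqref{eq:shift} with \eqref{eq:rows} gives $w_h=T_{a_h,B_h}v$ for $h=1,2,3$. In particular $w_1=v$, and \eqref{eq:triple} holds. Hence $u^\pi$ is a solution.

\medskip
Step 6. Proof of (i) and (ii).\\
Let $u$ be a balanced solution. Put $v_e:=u_i$ for the nodes in the chain of $u_i$, and $v_e:=w_1$ for both twins of a triple. Define
\[
\pi:=\pi_*[u]+\sum_e\pi_e[v_e].
\]
Since $u$ is balanced, $\eta[u]$ has the same mass and mean as $\eta[0]$. Therefore $\pi$ has first marginal $\mu$ and satisfies the martingale condition. Its second marginal is $\nu$. Indeed, the perturbations cancel on the sites of the chains, they cancel on the rows of the triples by \eqref{eq:triple} and \eqref{eq:shift}, and they add up to $\alpha_0\sigma$ on the rows of the linear equations.

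The measure $\pi-\pi^0$ is a sum of balanced densities on segments. Every quoted payoff is affine along each of these segments, because the segment either lies on a ray through the origin or lies in a box whose interval $E_k$ contains no quoted strike. So $\pi$ and $\pi^0$ give the same forward-start prices. Hence $\pi$ is a model, and $u^\pi=u$. This proves (i).

For (ii), let $J(z_0)$ be the first site in the chain of $u_i$. The box $\{x_*\}\times J(z_0)$ is the only one with its slope, and on it $\pi$ has density $g_0(1+u_i^\pi)/M$ after normalisation. Choose a compactly supported piecewise affine $\gamma$ which vanishes on all other intervals $E_k$ and satisfies
\[
x_*\,\gamma\big(z_0(1+\delta t)/x_*\big)=M\psi(t)/g_0,\qquad t\in[0,1].
\]
Then $\Psi:=x\,\gamma(y/x)$ is as required.
\end{proof}

\section{Undecidability of Arbitrage}\label{sec:undec}

We need the duality of \cite{ABPS16} in the following form. As the marginals have compact support, no super-linear option is required, and we include the short argument.

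\begin{proposition}\label{prop:dual}
Consider a market, possibly enlarged by finitely many forward-start portfolios traded at real prices. Let $\Phi$ be continuous with at most linear growth, and let $q\in\R$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\int\Phi\,d\pi<q$ for every model $\pi$.
\item $q+f>\Phi$ on $\R_+^2$ for some semi-static strategy $f$.
\end{enumerate}
In particular, there is no model-independent arbitrage if and only if there is a model.
\end{proposition}

\begin{proof}
Assume (ii) and let $\pi$ be a model. The term $\Delta_1(x)(y-x)$ in \eqref{eq:strategy} has an integrable lower bound and conditional mean zero. Hence $\int f\,d\pi=0$, and (i) follows.

Assume (i). Choose $R>1$ such that $\mu$ and $\nu$ are carried by $[0,R-1]$, and put $Q:=[0,R]^2$. Let $V$ be the vector space of semi-static strategies with bounded continuous $\Delta_1$. The probabilities on $Q$ which annihilate $V$ are exactly the models. By the minimax theorem,
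\[
\inf_{f\in V}\max_Q\,(\Phi-f)=\max_{\pi\text{ model}}\int\Phi\,d\pi<q,
\]
where $\max\emptyset=-\infty$. So $q+f>\Phi$ on $Q$ for some $f\in V$. The calls with strike $R-1$ cost nothing. Adding a large multiple of them to $f$ gives the inequality on all of $\R_+^2$. The last assertion is the case $\Phi=0$, $q=0$.
\end{proof}

We now show that programs can evaluate polynomials. Fix $k\ge1$, put $B:=k+1$, and write $T_a:=T_{a,B}$. For almost every $s\in[0,1]$ the expansion of $s$ in base $B$ contains the digit $0$. Let $m(s)\in\N^k$ count the digits $1,\dots,k$ before the first $0$. Let $\tau(s)\in[0,1]$ be the number formed by the digits after it. Up to a null set, $[0,1]$ splits into intervals, one for each finite word in the digits $1,\dots,k$. On each of them $m$ is constant and $\tau$ is an increasing affine bijection onto $[0,1]$. Every element of $\N^k$ occurs as a value of $m$.

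Fix a degree $d$, put $\lambda:=2^{-d}$, and write $|m|:=m_1+\dots+m_k$. For $u\in\B$ and a polynomial $p$ of degree at most $d$ define
\[
(H_pu)(s):=\lambda^{|m(s)|}\,p(m(s))\,u(\tau(s)).
\]
We write $H_\alpha$ if $p$ is the monomial $m^\alpha$. Then $H_\alpha u\in\B$, and $H_\alpha u$ is balanced if $u$ is. Define integers $A_a(\alpha,\beta)\ge0$ by
\begin{equation}\label{eq:binomial}
(m+e_a)^\alpha=\sum_\beta A_a(\alpha,\beta)\,m^\beta,\qquad a=1,\dots,k,
\end{equation}
where $e_a$ is the $a$-th unit vector. By induction on the position of the first digit $0$, the functions $h_\alpha=H_\alpha u$, $|\alpha|\le d$, form the only solution of
\[
h_\alpha=\mathbf 1_{\{\alpha=0\}}T_0u+\lambda\sum_{a=1}^k\sum_\beta A_a(\alpha,\beta)\,T_ah_\beta .
\]
These are equations of a program once $T_0u$ and $T_ah_\beta$ are introduced as further unknowns. So $H_pu$ is available as a linear form in the unknowns whenever $p$ has integer coefficients. The case $d=0$ shows that $\sigma\circ\tau$ is available too.

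We can also impose inequalities. Let $\Lambda$ be a rational linear form in the unknowns. Choose a rational $\eps>0$ such that the absolute values of the coefficients of $\eps\Lambda$ sum to at most $1$. Introduce a new unknown $z\in\B$ and the equation $z=\sigma\circ\tau-\eps\Lambda$. Since $|\sigma|=1$, such a $z$ exists if and only if
\begin{equation}\label{eq:sign}
(\sigma\circ\tau)\,\Lambda\ge0\quad\text{a.e.}
\end{equation}
All auxiliary unknowns introduced in these ways are balanced if the original ones are.

\begin{lemma}\label{lem:poly}
Let $n\ge0$ and $p_0,\dots,p_n\in\Z[m_1,\dots,m_k]$, and put
\[
\K:=\Big\{\xi\in[-1,1]^n:\ p_0(m)+\sum_{i=1}^np_i(m)\,\xi_i\ge0\ \text{ for all }m\in\N^k\Big\}.
\]
One can compute a program, whose unknowns include $u_1,\dots,u_n$, such that:
\begin{enumerate}[(i)]
\item every solution satisfies $(\sigma(t)u_i(t))_{i=1}^n\in\K$ for almost every $t$;
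\item for every $\xi\in\K$ there is a balanced solution with $u_i=\xi_i\sigma$, $i=1,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_0=\sigma$ and impose \eqref{eq:sign} for $\Lambda:=\sum_{i=0}^nH_{p_i}u_i$. We have
\[
(\sigma\circ\tau)\,\Lambda=\lambda^{|m|}\Big(p_0(m)+\sum_{i=1}^np_i(m)\,(\sigma u_i)\circ\tau\Big).
\]
Both assertions follow, because $\tau$ runs through $[0,1]$ for each value of $m$.
\end{proof}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Ma93}. From an algorithm enumerating a set $A\subseteq\N^r$ one can compute an integer polynomial $P$ such that $n\in A$ if and only if $P(n,m)=0$ for some tuple $m$ of natural numbers. In particular, from a Turing machine one can compute an integer polynomial which has a zero in $\N^k$ if and only if the machine halts.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $P$ be the polynomial of the machine, and apply Lemma~\ref{lem:poly} with $n=0$ and $p_0=P^2-1$. If the machine halts, the program has no solution. Otherwise it has a balanced solution. The market of Proposition~\ref{prop:real} has no model in the first case, and has a model in the second. We conclude by Proposition~\ref{prop:dual}.
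\end{proof}

\begin{remark}
One can take $P=P_0(n,\cdot)$ for a single polynomial $P_0$ representing the halting set. Then $k$ and $d$ are fixed, and only the coefficients of the program vary. So Theorem~\ref{thm:undec} remains true for markets in which the number of spline pieces and of forward-start quotes is bounded by an absolute constant.
\end{remark}

\section{Super-Replication}\label{sec:range}

By Proposition~\ref{prop:dual}, the price range of $\Psi=(\Psi_1,\dots,\Psi_n)$ is the compact convex set $\{\int\Psi\,d\pi:\pi\text{ a model}\}$. In an arbitrage-free market $p^R(\Phi)$ is the largest element of the price range of $\Phi$. The next lemma shows that super-hedges can be found by search.

\begin{lemma}\label{lem:tarski}
Given a market, a forward-start portfolio $\Phi$, a rational $q$ and an integer $N$, it is decidable whether $q+f>\Phi$ on $\R_+^2$ for some semi-static strategy $f$ containing at most $N$ vanilla calls.
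\end{lemma}

\begin{proof}
Consider the statement that there are strikes, weights and $\Delta_0$ such that for every $x\ge0$ there is a number $\Delta_1$ for which the inequality holds for all $y\ge0$. Call prices are semialgebraic functions of the strike. So this is a first-order sentence over $\R$ with rational coefficients, and it is decidable by Tarski's theorem. If it is true, then $\Delta_1$ can be chosen as a semialgebraic, hence Borel, function of $x$. See \cite{BoCoRo98} for these facts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\K$ be a price range. By Proposition~\ref{prop:dual} and Lemma~\ref{lem:tarski} we can enumerate all $(q_0,q)\in\Z^{n+1}$ such that $q_0+q\cdot\xi>0$ on $\K$. Since $\K$ is compact and convex, it is the intersection of the corresponding closed half-spaces.

Conversely, let $\K$ be compact, convex and effectively closed. After rescaling we may assume $\K\subseteq[-1,1]^n$. Write $q_i=m_i-m_i'$ for $i=0,\dots,n$, with $m_i,m_i'\in\N$. There is an integer polynomial $P$ such that $(q_0,q)$ appears in the enumeration if and only if $P(m,m',m'')=0$ for some $m''$. Put
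\[
p_0:=m_0-m_0'+P^2\sum_{i=0}^n(m_i+m_i'),\qquad p_i:=m_i-m_i',\quad i=1,\dots,n .
\]
If $P\neq0$, then $p_0+\sum_ip_i\xi_i\ge0$ holds on the whole cube. If $P=0$, this inequality is one of those defining $\K$. Hence $\K$ is the set considered in Lemma~\ref{lem:poly}. We take the program of that lemma and the market of Proposition~\ref{prop:real}.

The function $\omega(s):=8|s-\frac12|-2$ satisfies $\omega=|\omega|\sigma$, $\int\omega=0$ and $\int|\omega|=1$. Let $\Psi_i$ be the portfolio given by Proposition~\ref{prop:real}(ii) for $u_i$ and $\psi=\omega$. Then for every model
\[
\int\Psi_i\,d\pi=\int_0^1|\omega(t)|\,\sigma(t)u_i^\pi(t)\,dt .
\]
By Lemma~\ref{lem:poly}(i), the vector of these prices is an average of points of $\K$, so it lies in $\K$. By Lemma~\ref{lem:poly}(ii) and Proposition~\ref{prop:real}(i), every point of $\K$ is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
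Let $A\subseteq\N$ be the halting set. The number $b:=1-\sum_{n\in A}2^{-n-1}$ is not computable, but $[0,b]$ is effectively closed. This gives the first assertion.

For the second, enumerate the inequalities $\xi\ge0$ and $\xi\le1$, and add $\xi\le0$ if a given machine halts. The resulting market is free of arbitrage, and $p^R(\Phi)$ equals $0$ or $1$ according to whether or not the machine halts.
\end{proof}

\section{Ramifications}\label{sec:ram}

We first construct the market without computable models.

\begin{proof}[Proof of Theorem~\ref{thm:nomodel}]
Fix disjoint computably enumerable sets $A^0,A^1\subseteq\N$ which cannot be separated by a computable set. Choose $k\ge2$ and polynomials $P_0,P_1\in\Z[m_1,\dots,m_k]$ such that $n\in A^j$ if and only if $P_j$ has a zero in $\N^k$ with $m_1=n$. Let $d$ bound the degrees of $P_0^2$ and $P_1^2$. Consider unknowns $u,u',u''$ with the equation
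\begin{equation}\label{eq:free}
u=T_0u'+T_1u''+\lambda\sum_{a=2}^kT_au,
\end{equation}
and impose \eqref{eq:sign} for the two forms $H_{P_0^2}\sigma-u$ and $H_{P_1^2-1}\sigma+u$. In terms of $\xi:=\lambda^{-|m|}(\sigma\circ\tau)\,u$, these inequalities read
\begin{equation}\label{eq:separate}
1-P_1(m)^2\le\xi\le P_0(m)^2\quad\text{a.e.}
\end{equation}
Equation \eqref{eq:free} says that $\xi(s)$ does not change when one of the digits $2,\dots,k$ is put in front of $s$.

The choice $\xi=\mathbf 1_{A^1}(m_1)$ satisfies both requirements. It yields a balanced solution, because $u,u',u''$ are multiples of $\sigma\circ\tau$ on each interval belonging to a word. So the market of Proposition~\ref{prop:real} has a model and is free of arbitrage.

Now let $\pi$ be any model, and let $u$ and $\xi$ be obtained from $u^\pi$. Let $L_n$ be the interval of those $s$ whose expansion begins with $n$ digits $1$ followed by a $0$. By putting digits $2,\dots,k$ in front, we reach from $L_n$ every $m$ with $m_1=n$. Hence \eqref{eq:separate} shows that $\xi\le0$ a.e.\ on $L_n$ if $n\in A^0$, and $\xi\ge1$ a.e.\ on $L_n$ if $n\in A^1$.

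Suppose that the forward-start prices under $\pi$ were computable. By Proposition~\ref{prop:real}(ii) we could compute $\int\psi u\,ds$ for all piecewise affine $\psi$. As $|u|\le1$, we could then compute it for the step functions $\mathbf 1_{L_n}\,\sigma\circ\tau$ as well. This gives the average of $\xi$ over $L_n$ up to an error of $1/3$. Comparing the result with $1/2$ separates $A^0$ from $A^1$, a contradiction.
\end{proof}

An arbitrage involves only finitely many options, but their number is beyond control.

\begin{corollary}
There is no computable function $N$ of the market such that every market with model-independent arbitrage admits one containing at most $N$ vanilla calls.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:tarski}, with $\Phi=0$ and $q=0$, would contradict Theorem~\ref{thm:undec}.
\end{proof}

The same phenomena occur in the basic martingale transport problem on the line, in which only the two marginals are prescribed. We call a probability on $\R^2$ \emph{computable} if its integrals of piecewise affine functions can be computed to arbitrary precision.

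\begin{corollary}[Martingale transport]
No algorithm decides, given elementary measures $\mu,\nu$ and a piecewise affine cost $C\ge0$, whether some martingale coupling $\pi$ of $\mu$ and $\nu$ satisfies $\int C\,d\pi=0$. Moreover, there are such $\mu,\nu,C$ for which minimisers of $\int C\,d\pi$ among martingale couplings exist, but none of them is computable.
\end{corollary}

\begin{proof}
In the proof of Proposition~\ref{prop:real}, let $C$ be the $\ell^\infty$-distance to the support of $\pi^0$, which is a finite union of rational segments. In Step~5 the quotes were used only to show that $\pi$ is carried by this set. Conversely, the models constructed in Step~6 are carried by it. Hence the proposition remains true if models are replaced by martingale couplings of cost zero. The proofs of Theorems~\ref{thm:undec} and~\ref{thm:nomodel} then apply unchanged.
\end{proof}

\section{Connection with Martingale Inequalities}\label{sec:ineq}

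To prove Theorem~\ref{thm:ineq} we let a martingale read the digits of its own starting point. This is a one-dimensional martingale version of the way in which Etessami and Yannakakis \cite{EtYa15} simulate probabilistic automata by recursive Markov decision processes.

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $p=\sum_\alpha p_\alpha m^\alpha\in\Z[m_1,\dots,m_k]$ have degree at most $d$. We compute $\varphi$ and $f$ such that \eqref{eq:ineq} is valid if and only if $p\le0$ on $\N^k$. Taking $p=1-P^2$ then proves the theorem.

\medskip
Step 1. Self-similar functions.\\
Put $B:=2k+1$, $\lambda:=2^{-d}/(4B)$, and $\iota_a(t):=(2a+t)/B$ for $a=0,\dots,k$ and $t\in[0,1]$. Let $h_\alpha$, $|\alpha|\le d$, be the continuous functions on $[0,1]$ which are affine between the images of the maps $\iota_a$ and satisfy
\[
h_\alpha\circ\iota_0=\mathbf 1_{\{\alpha=0\}},\qquad
h_\alpha\circ\iota_a=\lambda\sum_\beta A_a(\alpha,\beta)\,h_\beta,\quad a=1,\dots,k,
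\]
with $A_a$ as in \eqref{eq:binomial}. The row sums of $\lambda A_a$ are at most $1/(4B)$. So these relations define a uniform contraction on the families of $[0,1]$-valued $B$-Lipschitz functions, and $(h_\alpha)$ is its fixed point.

Let $h:=\sum_\alpha p_\alpha h_\alpha$. Suppose that $a_1,\dots,a_n\ge1$ and that $m$ counts the letters of this word. Then $h=\lambda^np(m)$ on the image of $\iota_{a_1}\circ\dots\circ\iota_{a_n}\circ\iota_0$. The closure of the union of these intervals contains the Cantor set generated by the maps $\iota_a$, and $h$ is affine on each gap of this Cantor set. Hence $h\le0$ on $[0,1]$ if and only if $p\le0$ on $\N^k$.

Put $\eps:=1/(1+\sum_\alpha|p_\alpha|)$ and $c:=\eps\sum_\alpha p_\alpha^-$. Let $(U_q)$ be the finite family consisting of all $h_\alpha$, all $1-h_\alpha$, and
\[
U_\circ:=\eps\sum_\alpha\big(p_\alpha^+h_\alpha+p_\alpha^-(1-h_\alpha)\big)=c+\eps h .
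\]
These functions take values in $[0,1]$ and satisfy
\[
U_q\circ\iota_a=r_{q,a}+\sum_{q'}W_a(q,q')\,U_{q'}
\]
with non-negative rational coefficients. Here $W_0=0$, and all row sums of $W_a$ are at most $1/(4B)$.

\medskip
Step 2. A martingale which evaluates them.\\
Take parameters $z_q$, $z_{q,a}$ and $\delta>0$, and put $x_q(s):=z_q+\delta s$. Fix $(q,a)$. Let $y_1\equiv z_{q,a}$ and $w_1:=1/2$. Let $y_2,\dots,y_L$ be the maps $x_{q'}$ with $W_a(q,q')>0$, and let $w_2,\dots,w_L$ be these weights. Define
\[
g_l:=1-\sum_{j\le l}w_j\ge\tfrac14,\qquad \xi_0:=x_q\circ\iota_a,\qquad g_l\xi_l:=g_{l-1}\xi_{l-1}-w_ly_l .
\]
Each $\xi_l$ is a strictly increasing affine map on $[0,1]$. For $l\ge1$ the coefficient of $z_{q,a}$ in $\xi_l$ is $-1/(2g_l)$; these numbers are negative and distinct. So for generic rational parameters and small $\delta$, the images of all $x_q$, the points $z_{q,a}$, and the images of all $\xi_l$ with $l\ge1$ are pairwise disjoint. After an affine change of scale they lie in $[0,1]$.

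Consider the Markov chain which moves from $\xi_{l-1}(t)$ to $y_l(t)$ with probability $w_l/g_{l-1}$, and to $\xi_l(t)$ otherwise. All other points are absorbing. This chain is a martingale. A move out of $\xi_0(t)$ earns the reward $r_{q,a}$; all other moves, and staying put, earn nothing. Define
\[
U(x_q(s)):=U_q(s),\qquad U(z_{q,a}):=0,\qquad U(\xi_l(t)):=\frac1{g_l}\sum_{j>l}w_j\,U(y_j(t)),\quad l\ge1 .
\]
At every non-absorbing point $x$, the value $U(x)$ equals the reward plus the expectation of $U$ after one move. Let $\Delta(x)$ be the slope of the chord of $U$ between the two successors of $x$. The functions $U$ and $\Delta$ are Lipschitz with computable bounds, each on a finite union of compact intervals. We extend them to $[0,1]$ by affine interpolation, and constantly near the ends.

\medskip
Step 3. The inequality.\\
Let $Z\subseteq[0,1]^2$ consist of the diagonal and the finitely many segments formed by the moves of the chain. Let $\varphi_0$ be a piecewise affine function which equals the reward on $Z$. Then
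\[
G(x,y):=\varphi_0(x,y)+U(y)-U(x)-\Delta(x)(y-x)
\]
vanishes on $Z$. Compute a rational common Lipschitz bound $\Gamma$ for $G$ and $U$ with respect to the $\ell^\infty$-distance, and put
\[
\varphi:=\varphi_0-\Gamma\dist(\,\cdot\,,Z),\qquad f:=c+\Gamma\dist\big(\,\cdot\,,x_\circ([0,1])\big).
\]
These functions are piecewise affine, and we have the path-wise hedging inequality
\[
\varphi(x,y)\le U(x)-U(y)+\Delta(x)(y-x),\qquad x,y\in[0,1].
\]
If $p\le0$ on $\N^k$, then $0\le U\le f$. Summing along the paths of a martingale and taking expectations gives \eqref{eq:ineq}.

If $p(m)>0$ for some $m$, choose $s$ in an interval from Step~1 on which $h=\lambda^{|m|}p(m)$, and start the Markov chain at $S_0=x_\circ(s)$. After a bounded number $T$ of steps it has been absorbed at a point where $U=0$. Therefore
\[
\E\Big[\sum_{t=1}^T\varphi(S_{t-1},S_t)\Big]=U(S_0)=c+\eps h(s)>c=f(S_0),
\]
and \eqref{eq:ineq} fails.
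\end{proof}

Note that each valid inequality in this family does have a path-wise proof, given by the functions $U$ and $\Delta$ above. What cannot be decided is whether the initial capital $f$ suffices to finance the hedge.

\end{document}
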